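\documentclass[10pt]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amsthm,amsfonts}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newcommand{\Col}{\operatorname{Col}}

\title{A Short Proof of Rainbow Hamiltonicity in Graph Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider $n$ graphs $G_1,\dots,G_n$ on a common set of $n$ vertices. Cheng, Wang and Zhao showed by absorption that minimum degree $(\frac12+o(1))n$ in every $G_i$ forces a Hamiltonian cycle that takes one edge from each graph, and Joos and Kim lowered the bound to $\frac n2$. We give a self-contained proof of the sharp result, for all $n\ge3$, in about half a page. It consists of the textbook proof of Dirac's theorem and one further extremal choice, distilled from recent work on the rainbow Ore theorem. The pancyclicity theorem of Cheng, Wang and Zhao follows in a few more lines.
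\end{abstract}

\bigskip
\noindent{\bf Keywords:} Dirac theorem; graph system; rainbow Hamiltonian cycle; pancyclicity

\section{Introduction}

A \emph{graph system} is a list $G_1,\dots,G_n$ of simple graphs, not necessarily distinct, on a common set $V$ of $n$ vertices. We call the indices $1,\dots,n$ \emph{colours}, and say that a pair of vertices \emph{admits} the colour $c$ if it is an edge of $G_c$. A \emph{rainbow} graph is a graph with vertices in $V$ in which each edge has been given a colour that it admits, and no colour is given twice.

Dirac \cite{Dirac} proved that a graph on $n\ge 3$ vertices with minimum degree at least $\frac n2$ is Hamiltonian. Aharoni (see \cite{Aharoni}) conjectured that the same bound, imposed on every graph of a system, yields a rainbow Hamiltonian cycle. The main theorem of Cheng, Wang and Zhao is the asymptotic form of this conjecture:

\begin{theorem}[\cite{CWZ}]\label{asym}
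Let $\varepsilon>0$ and let $n$ be sufficiently large in terms of $\varepsilon$. Every graph system $G_1,\dots,G_n$ with $\delta(G_i)\ge(\frac12+\varepsilon)n$ for all $i$ has a rainbow Hamiltonian cycle.
\end{theorem}

Their proof builds an absorbing cycle at random. Joos and Kim \cite{JK} then settled the conjecture by an elementary argument. They first construct a rainbow cycle of length $n-1$, and then treat three cases according to the in-degrees of an auxiliary digraph. Another route to Theorem \ref{asym} is the random assignment of colours to vertices used by Ferber, Han and Mao \cite{FHM}, which needs a concentration inequality and a Hamiltonicity theorem for digraphs.

Recently, Li, Li, Wang and Wei \cite{LLWW} and Ma, Guo, Liu and Hong \cite{MGLH} proved that it is enough for each $G_i$ to satisfy Ore's condition. As reported in \cite{LLWW}, so did Zhang and You \cite{ZY}. The proofs in \cite{LLWW} and \cite{MGLH} start from earlier theorems on rainbow Hamiltonian paths (\cite{LiLuo} and \cite{LLL}, respectively) and continue with several switching and recolouring arguments.

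In this paper, we give a short proof of the theorem of Joos and Kim, which contains Theorem \ref{asym}:

\begin{theorem}\label{main}
Let $n\ge3$. Every graph system $G_1,\dots,G_n$ with $\delta(G_i)\ge\frac n2$ for all $i$ has a rainbow Hamiltonian cycle.
\end{theorem}

The one lemma that we need also gives a quick proof of the second theorem of \cite{CWZ}, stated here with the length $n$ included:

\begin{theorem}\label{pan}
Let $n\ge3$. Every graph system $G_1,\dots,G_n$ with $\delta(G_i)\ge\frac{n+1}2$ for all $i$ has rainbow cycles of all lengths $3,\dots,n$.
\end{theorem}

Both bounds are sharp, as shown by $n$ copies of a complete bipartite graph, slightly unbalanced for Theorem \ref{main} and balanced for Theorem \ref{pan}.

The classical way to close a Hamiltonian path, as in Ore \cite{Ore}, is to delete one edge and add two. A rainbow Hamiltonian path has only one spare colour, so the deletion must release a second one, and we cannot choose which edge is deleted. We therefore keep a \emph{chain} of edges on the path, arranged so that deleting any one of them releases the same colour. If the deleted edge is in the chain, the cycle closes. If it is not, the chain grows.

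The closest earlier work is \cite{MGLH}, and this exchange is taken from there. It is the opening step of Claim 2 in the proof of \cite[Theorem 3.1]{MGLH}, where it is applied to more general recolourable sets of edges. Related sets appear in \cite{LLWW}, and the count in Lemma \ref{switch} below is used in both papers. What we add is the observation that under Dirac's condition this one step can be made into the entire proof. A linear chain suffices, so that the recolouring is a single shift. Passing to an edge-maximal counterexample, as in the textbook proof of Dirac's theorem, removes the need for any theorem on rainbow paths. The resulting argument uses the degree condition exactly once and relies on no earlier result.

\section{Preliminaries and Notation}

Paths and cycles are taken in the complete graph on $V$. For a pair $uv$, let $\Col(uv)$ be the set of colours that it admits. For a colour $c$ and a set $S\subseteq V$, let $d_c(v,S)$ be the number of neighbours of $v$ in $G_c$ that lie in $S$.

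The following lemma is the usual closing argument, counted in two colours at once. The two colours are allowed to appear on the path.

\begin{lemma}\label{switch}
Let $P=v_1\cdots v_p$ be a path with vertex set $S$, where $p\ge3$, and let $a,b$ be distinct colours such that
\begin{equation}\label{sum}
d_a(v_1,S)+d_b(v_1,S)+d_a(v_p,S)+d_b(v_p,S)>2(p-1).
\end{equation}
Then there are an edge $e$ of $P$ and two pairs $f,g$ outside $P-e$ such that $P-e+f+g$ is a cycle on $S$, the pair $f$ admits both $a$ and $b$, and the pair $g$ admits at least one of them.
\end{lemma}

\begin{proof}
For $1\le i\le p-1$, deleting $v_iv_{i+1}$ from $P$ and then adding $v_1v_{i+1}$ and $v_iv_p$ gives the cycle $v_1\cdots v_iv_pv_{p-1}\cdots v_{i+1}v_1$. (For $i=1$ and $i=p-1$, one of the added pairs is the deleted edge.) The left side of \eqref{sum} equals
$$\sum_{i=1}^{p-1}\Big(|\Col(v_1v_{i+1})\cap\{a,b\}|+|\Col(v_iv_p)\cap\{a,b\}|\Big),$$
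so one of these $p-1$ summands is at least $3$. The corresponding $i$ gives $e$, $f$ and $g$.
\end{proof}

\section{Proof of Theorem \ref{main}}

Suppose that the theorem fails for some $n$, and take a counterexample with $\sum_i|E(G_i)|$ as large as possible. Some $G_i$ is not complete, and adding an edge to it creates a rainbow Hamiltonian cycle through that edge. Hence the system has a rainbow Hamiltonian path.

A \emph{chain} in a rainbow path is a sequence $e_1,\dots,e_m$ of distinct edges of the path such that $e_j$ admits the colour given to $e_{j-1}$ for all $2\le j\le m$. These edges may lie anywhere on the path and in any order, and a single edge is a chain. Among all rainbow Hamiltonian paths, with all their colourings, choose a path $P$ and a chain $e_1,\dots,e_m$ in it with $m$ as large as possible. Let $a$ be the colour of $e_m$, and let $b$ be the colour not used on $P$.

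For this path, the left side of \eqref{sum} is at least $4\cdot\frac n2>2(n-1)$. Let $e,f,g$ be given by Lemma \ref{switch}, so that $P-e+f+g$ is a Hamiltonian cycle.

If $e$ is not in the chain, give $f$ the colour $b$. Then $P-e+f$ is a rainbow Hamiltonian path. Since $f$ admits $a$, the sequence $e_1,\dots,e_m,f$ is a chain in it, contrary to the choice of $m$.

So $e=e_k$ for some $k$. Delete $e$, and for each $j$ with $k<j\le m$ give $e_j$ the original colour of $e_{j-1}$. Now $P-e$ is rainbow and uses neither $a$ nor $b$. Give $g$ one of these two colours that it admits, and give $f$ the other. Then $P-e+f+g$ is a rainbow Hamiltonian cycle, a contradiction. This proves Theorem \ref{main}, and with it Theorem \ref{asym}. \qed

\section{Proof of Theorem \ref{pan}}

If $n\le4$, then every $G_i$ is complete, so let $n\ge5$. By Theorem \ref{main} there is a rainbow Hamiltonian cycle $v_1\cdots v_nv_1$. As in \cite{CWZ}, we obtain the other lengths by joining an outside vertex to a slightly shorter cycle.

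\begin{claim}\label{short}
The system has a rainbow cycle of length $n-2$.
\end{claim}

\begin{proof}
Let $a,b$ be the two colours not used on $v_1\cdots v_{n-1}$, and let $P$ be either of the paths $v_1\cdots v_{n-2}$ and $v_2\cdots v_{n-1}$. If $P$ satisfies \eqref{sum}, then Lemma \ref{switch} gives the required cycle, so suppose that neither path does.

The degrees of the two ends of $P$ in $G_a$ and $G_b$ add up to at least $2n+2$, and $V(P)$ accounts for at most $2(n-3)$ of this total. The two vertices outside $P$ therefore account for at least $8$, so each of them is joined to both ends of $P$ in both colours. The first path shows that $v_{n-2}v_n$ admits $a$, and the second shows that $v_2v_n$ admits $b$. With these colours, $v_2\cdots v_{n-2}v_nv_2$ is a rainbow cycle of length $n-2$.
\end{proof}

Let $C=u_1\cdots u_{n-2}u_1$ be the cycle from Claim \ref{short}, with indices modulo $n-2$. Let $x$ be a vertex outside $C$, and let $c,c'$ be the colours not used on $C$. In each colour, $x$ has at least $\frac{n-1}2$ neighbours on $C$. Hence, for any $3\le\ell\le n-1$, the sets
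$$\{i: c\in\Col(xu_i)\}\quad\text{and}\quad\{i: c'\in\Col(xu_{i+\ell-2})\}$$
each contain more than half of the $n-2$ indices, and so share an index $i$. Giving $xu_i$ the colour $c$ and $xu_{i+\ell-2}$ the colour $c'$ makes $xu_iu_{i+1}\cdots u_{i+\ell-2}x$ a rainbow cycle of length $\ell$. \qed

\end{document}
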